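\documentclass[twocolumn,pra,a4paper,amsmath,amssymb]{revtex4}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Interferometry with Schr\"odinger Cat States\\
within 0.1\% of the Heisenberg limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent NOON states with a total of $N_T$ particles can estimate a completely unknown phase with an asymptotic root-mean-square error $3\sqrt{\ln 3}/N_T\simeq1.0009\,\pi/N_T$, where $\pi/N_T$ is the limit for arbitrary quantum strategies. The sizes are fixed in advance, the readout is joint, and the error is the same at every phase. It suffices to use $(2+o(1))\log_2N_T$ states, which is optimal. With more states, all but a bounded number can be read out by parity, at an arbitrarily small loss. We also prove that $\pi/N_T$ is out of reach, even asymptotically, for any fixed set of NOON states and for any adaptive sequence of parity measurements on NOON states. The largest fraction of its particles that an optimal probe can hold in independent NOON states is $2/3$.
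\end{abstract}

\maketitle

\textbf{Introduction.}
A phase shift $\theta$ turns a NOON state, or Schr\"odinger cat, of $N$ particles into
\be\label{noon}
|\Psi_N(\theta)\rangle=\frac{1}{\sqrt2}\big(|0,N\rangle+e^{iN\theta}|N,0\rangle\big).
\ee
This state fixes $\theta$ only modulo $2\pi/N$, so cats of several sizes must be combined. Pezz\'e and Smerzi \cite{PS} proposed the sizes $1,2,4,\ldots,2^{p-1}$, with one yes/no (parity) measurement on each. When every result is ``yes'', they found a $68\%$ confidence half-width $2.55/N_T$, with $N_T$ the total number of particles. Their phase distribution has long tails, however, and its standard deviation falls only as $N_T^{-1/2}$.

The benchmark now in use is the root-mean-square (rms) error over all results, with no prior knowledge of $\theta$. Over all strategies, its asymptotic minimum is
\be\label{HL}
\Delta\Theta_{HL}=\frac{\pi}{N_T},
\ee
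attained by the sine state, which entangles all the particles \cite{sine,limit}. A long line of work has asked how close independent cats can come. With parity measurements, $1/N_T$ scaling has been proved \cite{Higgins09,Kimmel,BG}. Simulations give errors above Eq.(\ref{HL}) by a factor $2.03$ without feedback \cite{Higgins09}, $1.56$ with adaptive phases \cite{Higgins07}, and $1.43$ when the sizes are adaptive too \cite{deNeeve}.

The smallest errors come from reading the cats jointly. Three copies of each size $2^j$ then give $1/N_T$ scaling \cite{Berry09}. For this choice Kaftal and Demkowicz-Dobrza\'nski \cite{Kaftal} proved a variance below $27/N_T^2\simeq2.74\,\pi^2/N_T^2$. Numerically they found a variance about $4\%$ above the optimum at large $N_T$, and less than $2\%$ above it in a search over powers of two with $N_T\le1000$. Such probes have also been optimized for Gaussian priors \cite{Direkci}. Reference \cite{Najafi} reaches the optimum by entangling successive probes and states that independent ones fall short. We know of no earlier proof that a gap survives as $N_T\to\infty$.

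Here we obtain the following results for ideal cats.
i) An explicit set of sizes, read jointly, gives at every $\theta$ the asymptotic rms error
\be\label{main}
\frac{3\sqrt{\ln3}}{N_T}=\frac{3.1444\ldots}{N_T},
\ee
whose square is only $0.18\%$ above the optimum.
ii) The number of cats can be kept minimal to leading order. Alternatively, all but a bounded number can be read by parity.
iii) No fixed set of cats attains Eq.(\ref{HL}), whatever the measurement. The best prefactor for such probes therefore lies in $(\pi,3\sqrt{\ln3}\,]$.
iv) Parity measurements on cats do not attain Eq.(\ref{HL}) either, whatever the feedback.
All four statements apply equally to a qubit that crosses the phase shift $N$ times.

\textbf{Bayesian analysis with independent cats.}
We first recall some standard facts \cite{sine,Kaftal}. Let $\xi=\Theta_{est}-\theta$ be the error, reduced to $[-\pi,\pi]$, and let
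\be
(\Delta\Theta)^2=\langle4\sin^2(\xi/2)\rangle,
\ee
averaged over the results and over a flat prior. Since
\be\label{chord}
4\sin^2(\xi/2)\le\xi^2\le\pi^2\sin^2(\xi/2),
\ee
a lower bound on $\Delta\Theta$ also bounds the rms error, on average and in the worst case.

Refining a measurement cannot increase the optimal error, so we take its elements to have rank one. With at most $N_T$ particles, a result $v$ then has probability $|g_v(\theta)|^2$, where
\be\label{amp}
g_v(\theta)=\sum_{k=0}^{N_T}\psi^v_ke^{ik\theta}.
\ee
Its average probability is $P(v)=\sum_k|\psi_k^v|^2$. If $\Theta_v$ is the corresponding estimate, Parseval's identity gives
\be\label{cost}
(\Delta\Theta)^2=\sum_v\En\big(\psi_k^ve^{ik\Theta_v}\big),
\ee
where $\En(\psi)=\sum_{k\in\mathbb Z}|\psi_k-\psi_{k-1}|^2$ and vectors are extended by zeros. On vectors with entries $k=0,\ldots,J-1$, the form $\En$ has eigenvectors $\sin[j\pi(k+1)/(J+1)]$ and eigenvalues
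\be\label{eig}
4\sin^2\frac{j\pi}{2J+2},\qquad j=1,\ldots,J.
\ee
Taking $J=N_T+1$ and $j=1$ gives the sine state and Eq.(\ref{HL}).

A probe fixed in advance evolves into $\sum_k\sqrt{q_k}\,e^{ik\theta}|k\rangle$, where $q_k$ is the probability of having $k$ particles in the shifted arm and the $|k\rangle$ are orthonormal. Every measurement obeys $\sum_v|\psi^v_k|^2=q_k$, so the triangle inequality in Eq.(\ref{cost}) gives $(\Delta\Theta)^2\ge\En(\sqrt q)$. Equality holds for the canonical phase measurement. Its error density,
\be\label{canon}
\frac1{2\pi}\Big|\sum_k\sqrt{q_k}\,e^{ik\xi}\Big|^2,
\ee
is even and independent of $\theta$. For $p$ cats of sizes $N_j$,
\be\label{gen}
\sum_kq_kz^k=\prod_{j=1}^p\frac{1+z^{N_j}}{2}.
\ee

\textbf{The $\Delta\Theta=3\sqrt{\ln3}/N_T$ sensitivity.}
Call a sequence of doubling sizes a ladder. A ladder adds a uniformly distributed term to $k$. If it holds a fraction $1/m$ of the particles, then for large $N_T$ the function $\langle e^{2\pi ixk/N_T}\rangle$ vanishes at the nonzero multiples of $m$. For the sine state this function vanishes at $x=2,3,4,\ldots$ [see Eq.(\ref{limX})]. Three equal ladders miss the zeros at $2$ and $4$. We recover them by using the fractions $\frac16+\frac13+\frac12=1$.

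Take integers $K\ge s\ge2$, and set $h=2^K$ and $G=3\cdot2^{K-s}$. We use one cat for each entry of
\be\label{sizes}
\begin{array}{l}
1,\ 2,\ 4,\ \ldots,\ h/2;\\
1,\ 2,\ 4,\ \ldots,\ h;\\
G,\ 2G,\ 4G,\ \ldots,\ 3h/2,
\end{array}
\ee
so that $N_T=6h-G-2$ and $p=2K+1+s$. We claim that the canonical measurement gives, at every $\theta$,
\be\label{finite}
N_T^2(\Delta\Theta)^2\le9\ln3+138\,K\,2^{-s}.
\ee

To prove this, put $Z=2^p=6h^3/G$. Equation (\ref{gen}) becomes
\[
Z\sum_kq_kz^k=\frac{1-z^h-z^{2h}+z^{4h}+z^{5h}-z^{6h}}{(1-z)^2(1-z^G)},
\]
the numerator being $(1-z^h)(1-z^{2h})(1-z^{3h})$. Let $C(t)$ interpolate linearly the values $C(k+1)=Zq_k$. It is symmetric about $t_*=3h-G/2$, and for $t\le t_*$
\[
C(t)=S(t)-S(t-h)-S(t-2h).
\]
Here, with $t_+=\max(t,0)$,
\[
S(t)=\sum_{j\ge0}(t-jG)_+=\frac{(t+G/2)_+^2}{2G}-r(t).
\]
The remainder $r$ vanishes for $t<-G/2$. Elsewhere $2Gr(t)$ is the squared distance from $t$ to the nearest odd multiple of $G/2$. Thus $0\le r\le G/8$ and $|r'|\le1/2$. In terms of $y=(t+G/2)/h$ we obtain $C=C_0+\rho$, with
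\be\label{split}
C_0=\frac{h^2}{G}F(y),\quad-\frac G8\le\rho\le\frac G4,\quad|\rho'|\le\frac32,
\ee
and
\[
F(y)=\begin{cases}
y^2/2,&0\le y\le1,\\
y-1/2,&1\le y\le2,\\
2-(3-y)^2/2,&2\le y\le3.
\end{cases}
\]
On $[0,3]$ we have $F\ge2y^2/9$ and $I(y)\equiv F'^2/F\le2$. The three pieces give
\be\label{fisher}
\int_0^3I\,\ud y=2+\ln3+(2\ln3-2)=3\ln3.
\ee

The two end terms of $\En(\sqrt q)$ equal $1/Z$ each. For the others we apply the Cauchy--Schwarz inequality to $(\sqrt C)'$ on each unit interval. By symmetry,
\be\label{CS}
(\Delta\Theta)^2\le\frac1Z\bigg[2+\frac12\int_1^{t_*}\frac{C'^2}{C}\,\ud t\bigg].
\ee
On $[1,G]$ we have $C=t$, which contributes $\ln G$ to the integral. On $[G,t_*]$ put $\kappa=G/(hy)\le2/3$. Then $C_0\ge2G/(9\kappa^2)$, and Eq.(\ref{split}) yields
\[
C\ge C_0\Big(1-\frac{9\kappa^2}{16}\Big)\ge\frac{C_0}{1+\kappa/2}.
\]
Consequently
\[
G\frac{C'^2}{C}\le\Big(\sqrt I+\frac{9\kappa}{2\sqrt2}\Big)^2\Big(1+\frac\kappa2\Big)\le I+22\kappa,
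\]
and this interval contributes at most $3(h/G)\ln3+22\ln(2h/G)$. Since $G\ge3$, we have $2+11\ln2<\frac{21}{2}\ln G$, and Eq.(\ref{CS}) reduces to
\be\label{hbound}
(\Delta\Theta)^2\le\frac{\ln3}{4h^2}+\frac{11\,G\ln h}{6h^3}.
\ee
Multiplying by $N_T^2\le36h^2$ proves Eq.(\ref{finite}).

We now pass to the rms error, in the limit $K2^{-s}\to0$. Extend $F$ to $[0,6]$ by $F(6-y)=F(y)$, and let $f=F/6$. By Eq.(\ref{split}), $hq_k-f(k/h)\to0$ uniformly. By Eq.(\ref{canon}), the density of $x=h\xi$ then converges locally uniformly to
\[
\frac1{2\pi}\Big|\int_0^6\sqrt{f(y)}\,e^{ixy}\,\ud y\Big|^2 .
\]
Plancherel's theorem and Eq.(\ref{fisher}) give this density the second moment $\mu=\int[(\sqrt f)']^2\ud y=(\ln3)/4$. Let $\mu_R$ be the part of $\mu$ from $|x|\le R$. The errors $|\xi|\le R/h$ contribute $\mu_R+o(1)$ to both $h^2\langle\xi^2\rangle$ and $h^2(\Delta\Theta)^2$. For the remaining errors, Eqs.(\ref{chord}) and (\ref{hbound}) imply
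\be\label{tail}
\limsup h^2\big\langle\xi^2\,\mathbf 1_{|\xi|>R/h}\big\rangle\le\frac{\pi^2}{4}(\mu-\mu_R).
\ee
Letting $R\to\infty$ gives $h^2\langle\xi^2\rangle\to\mu$, which is Eq.(\ref{main}).

The short tails also improve the $95\%$ interval. Expand $\sqrt f$ in the modes $\sin(j\pi y/6)$. Only odd $j$ occur, and the mean of $j^2$ is $9\ln3/\pi^2<1.00182$. The component orthogonal to the sine state therefore has norm below $\sqrt{0.00182/8}<0.0151$. For the sine state, $N_T\xi$ has the limiting density $2\pi(1+\cos x)m(x)$, with $m=(x^2-\pi^2)^{-2}$. As $m$ is completely monotone for $x>\pi$, integration by parts gives $\int_{2\pi}^\infty m\cos x\,\ud x\le|m'(2\pi)|$. The weight outside $[-2\pi,2\pi]$ is thus at most
\[
\frac4{\pi^2}\Big(\frac13-\frac{\ln3}4\Big)+\frac{32}{27\pi^4}<0.036 .
\]
For our probe it is below $(\sqrt{0.036}+0.0151)^2<0.05$. The $95\%$ half-width is therefore asymptotically at most $2\pi/N_T$ at every phase, against the $14.79/N_T$ quoted in \cite{PS} for $\theta=0$. We claim no gain at the $68\%$ level.

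\textbf{The number of cats.}
The choice $s=\lceil2\log_2K\rceil$ reaches Eq.(\ref{main}) with
\be
p=2\log_2N_T+O(\log\log N_T)
\ee
cats, compared with $3\log_2N_T$ in \cite{Berry09,Kaftal}. The leading term is optimal. The argument, given for fixed sizes in \cite{Kaftal}, extends to any adaptive protocol with at most $p$ cats. Suppose that a result $v$ uses $p_v$ cats. Then $\psi^v_0$ is $2^{-p_v/2}$ times the amplitude that $v$ would have if each cat were replaced by $|0,N\rangle$. Hence $\sum_v|\psi^v_0|^2\ge2^{-p}$. Since $\En(\psi)\ge|\psi_0|^2$, we get $(\Delta\Theta)^2\ge2^{-p}$. An error of order $1/N_T$ thus requires $p\ge2\log_2N_T-O(1)$.

\textbf{Parity readout of all but a few cats.}
A parity measurement with offset $\phi$ gives ``yes'' with probability $\cos^2[(N\theta-\phi)/2]$ and ``no'' otherwise. It is much simpler than a joint measurement. We now show that for each $\epsilon>0$, all large $N_T$ and all $\theta$, an rms error below $(3\sqrt{\ln3}+\epsilon)/N_T$ is possible when the number of cats read jointly depends on $\epsilon$ alone.

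We use one published result \cite{BG}, which builds on \cite{Higgins09,Kimmel}. There is a constant $B$ such that, for every $N_0$, a fixed list of parity measurements on cats with at most $N_0$ particles in total has rms error at most $B/N_0$ at every $\theta$.

Take $s=K$ and multiply all the sizes (\ref{sizes}) by an integer $D$. The joint measurement on these $3K+1$ cats returns $D\theta+\xi$ modulo $2\pi$, with $\xi$ distributed as before. This leaves $D$ candidates for the phase. To choose among them, run the parity protocol three times with $N_0=D\lceil h^{3/4}\rceil$. Let $\Theta_0$ be either member of the closest pair of estimates, and output the candidate nearest to $\Theta_0$.

If two runs are within $y/3$ of $\theta$, the error $e_0=|\Theta_0-\theta|$ is at most $y$. Chebyshev's inequality then gives
\be\label{median}
\Pr(e_0>y)\le3\Big(\frac{3B}{N_0y}\Big)^4 .
\ee
If $e_0<\pi/2D$ and $|\xi|<\pi/2$, the final error is $\xi/D$. Otherwise its modulus is at most $e_0+\pi/D$. This is at most $3e_0$ when $e_0\ge\pi/2D$, and at most $3|\xi|/D$ in the remaining case. So $D^2$ times the mean square error is at most
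\[
\langle\xi^2\rangle+9\big\langle\xi^2\mathbf 1_{|\xi|\ge\pi/2}\big\rangle+9D^2\big\langle e_0^2\mathbf 1_{e_0\ge\pi/2D}\big\rangle .
\]
The second term is $o(h^{-2})$ by Eq.(\ref{tail}). The third is $O(h^{-3})$ by Eq.(\ref{median}), uniformly in $D$. The protocol uses at most $DN_h$ particles, where $N_h=6h+3\lceil h^{3/4}\rceil$. The claim follows by fixing $K$ large and taking $D=\lfloor N_T/N_h\rfloor$.

\textbf{The exact Heisenberg limit and the fraction $2/3$.}
Both impossibility results come from the zeros of the sine state. Let $\psi$ be unit vectors with $N_T^2\En(\psi)\to\pi^2$. The second eigenvalue in Eq.(\ref{eig}) is asymptotically four times the first. So, up to a phase, the distance from $\psi$ to the sine state tends to zero. With $y_k=k/N_T-1/2$, the Cauchy--Schwarz inequality then gives
\begin{align}
\frac1{\sqrt{N_T}}\sum_k\psi_ke^{2\pi ixy_k}&\to\frac{2\sqrt2}{\pi}\,\frac{\cos\pi x}{1-4x^2},\label{limA}\\
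\sum_k|\psi_k|^2e^{2\pi ixy_k}&\to\frac{\sin\pi x}{\pi x(1-x^2)},\label{limX}
\end{align}
locally uniformly for complex $x$. The zeros of the first limit are $\pm\frac32,\pm\frac52,\ldots$, and those of the second are $\pm2,\pm3,\ldots$. All are simple.

Consider fixed probes in which $\lambda N_T$ particles form independent cats, while the others are in an arbitrary state independent of the cats. We show that
\be\label{twothirds}
N_T\Delta\Theta\to\pi\quad\Longrightarrow\quad\limsup\lambda\le\frac23 .
\ee
In particular, for probes made only of cats, $N_T\Delta\Theta$ eventually exceeds $\pi$ by a positive constant.

Sort the fractions $a_j=N_j/N_T$ in decreasing order, padding with zeros. Pass to a subsequence on which $\lambda\to\lambda_*=\limsup\lambda$ and $a_j\to\alpha_j$ for every $j$. Equation (\ref{limX}) applies to $\psi=\sqrt q$. Its left side is $\prod_j\cos(\pi a_jx)$ times an entire function. If $\alpha_j>0$, the limit vanishes at the odd multiples of $b_j=1/(2\alpha_j)$, so $b_j$ is an integer and $b_j\ge2$. Two integers containing the same power of $2$ have a common odd multiple. By Hurwitz's theorem, two such $b_j$ would produce a double zero. Hence at most one $b_j$ is odd, at most one is twice an odd number, and so on. It follows that
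\[
\sum_j\alpha_j\le\frac12\Big(\frac13+\frac12+\frac14+\frac18+\cdots\Big)=\frac23 .
\]
It remains to exclude $\delta=\lambda_*-\sum_j\alpha_j>0$. In that case fix $J$. The cats with $j>J$ have $a_j\le1/J$, and eventually $\sum_{j>J}a_j\ge\delta/2$. Their contribution to $k/N_T$ has mean at least $\delta/4$ and variance at most $1/(4J)$. Thus $\Pr(k/N_T<\delta/8)\le16/(J\delta^2)$. Since $J$ is arbitrary, this probability tends to zero, which is false for the sine state. This proves Eq.(\ref{twothirds}).

The fraction $2/3$ is attained. Let $M=N_T+2=6\cdot2^n$ with $n\ge1$, and $\gamma=\cos(2\pi/M)$. For the sine state,
\[
\sum_kq_kz^k\propto\frac{(1+z)(1-z^M)}{(1-z)(1-2\gamma z+z^2)} .
\]
This is the product of the factors $1+z^N$ for $N=1$, for $N=3,6,12,\ldots,M/4$ and for $N=M/6$, times
\[
(1+z+z^2)\,\frac{1-z^{M/6}+z^{M/3}}{1-2\gamma z+z^2}.
\]
The last fraction is a palindromic polynomial of degree $M/3-2$. Up to the middle index $k=M/6-1$, its coefficients are $\sin[2\pi(k+1)/M]/\sin(2\pi/M)>0$. The displayed factor therefore describes a state of $M/3$ particles. Together with cats holding the other $2M/3-2$ particles, it reproduces the optimal $q_k$ exactly.

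\textbf{Adaptive parity measurements.}
Now let each cat be read by parity, with its size and offset depending on all earlier results, and let every run use at most $N_T$ particles. This class contains the protocols of \cite{PS,Higgins07,Higgins09,BG,deNeeve}. We prove that there is a constant $c>0$ such that all of them obey
\be\label{gap}
\Delta\Theta\ge\frac{\pi+c}{N_T}
\ee
for large $N_T$. The idea is that the zeros in Eq.(\ref{limX}) force the use of certain sizes, whose results can then violate Eq.(\ref{limA}).

Random choices cannot lower an average error, so a protocol is a binary tree. At a node $v$ it has used $T_v$ particles and has an amplitude (\ref{amp}). It then measures a cat of size $N_v=a_vN_T$, which multiplies $g_v$ by $[1\pm e^{i(N_v\theta-\phi_v)}]/2$. The two children satisfy
\be\label{walk}
|\psi_k^{v+}|^2+|\psi_k^{v-}|^2=\tfrac12\big(|\psi^v_k|^2+|\psi^v_{k-N_v}|^2\big).
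\ee
For $\chi_v(x)=\sum_k|\psi^v_k|^2e^{2\pi ix(k-T_v/2)/N_T}$ this means
\be\label{chi}
\chi_{v+}(x)+\chi_{v-}(x)=\cos(\pi a_vx)\,\chi_v(x).
\ee

Suppose that $N_T\Delta\Theta\to\pi$ along a sequence of protocols. By Eq.(\ref{eig}), each leaf contributes at least $[\pi^2-o(1)]P(v)/N_T^2$ to Eq.(\ref{cost}). By Markov's inequality, there is a set of \emph{good} leaves, of total probability $1-o(1)$, whose contributions are uniformly $[\pi^2+o(1)]P(v)/N_T^2$. Equations (\ref{limA}) and (\ref{limX}) hold uniformly for their normalized vectors.

Measure distances between phases in units of $2\pi/N_T$, and set $\eta=10^{-4}$. A cat of fraction $a$ gives $g_v$ a factor whose zeros are real and spaced by $1/a$. Hurwitz's theorem and Eq.(\ref{limA}) give two properties of a good leaf $v$.

(a) For each of its cats with $a\ge\eta$, the spacing $1/a$ is within $o(1)$ of an integer not smaller than $3$. This follows from the two zeros on either side of $\Theta_v$.

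(b) In any fixed window around $\Theta_v$, zeros of different factors are eventually at least $3/4$ apart.

\emph{The first large cat.} On each branch, let $u$ be the first node with $a_u\ge\eta$, or the leaf if there is none. By Eq.(\ref{walk}), measuring at $v$ adds $P(v)a_v^2/4$ to the second moment of $(k-T/2)/N_T$. Therefore
\[
\sum_u\sum_k|\psi^u_k|^2\,\frac{(k-T_u/2)^2}{N_T^2}\le\frac\eta4 .
\]
Let $M_u\le10^4$ be the integer nearest to $1/a_u$. Since $3\cdot5\cdot7\cdot11\cdot13>10^4$, one of these five primes does not divide $M_u$. Call it $d=d(u)$, and put $d=3$ if $u$ is a leaf. From $\cos t\ge1-t^2/2$,
\be\label{start}
\sum_u|\chi_u(d)|\ge1-\frac{169\pi^2\eta}{2}>0.9 .
\ee

\emph{A forced size.} From $u$, follow each branch to the first node $w$, possibly $u$ itself, that is a leaf or has $|\cos(\pi a_wd)|<1/100$. Along the way, cats with $a<1/(4d)$ have $\cos(\pi ad)\ge e^{-\pi ad}$, and there are at most $4d\le52$ others. The product of the moduli of the cosines met before $w$ is thus at least $c_0=e^{-13\pi}100^{-52}$. Equations (\ref{chi}) and (\ref{start}) give $\sum_w|\chi_w(d)|\ge0.9\,c_0$.

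Always $|\chi_w(d)|\le P(w)$, and at good leaves $|\chi_w(d)|=o(P(w))$ by Eq.(\ref{limX}). So the leaves contribute $o(1)$ to this sum, as do the nodes with no good leaf below them. The remaining nodes $w$ eventually have total probability at least $c_0/2$.

Such a node has $a_w>1/(4d)$. By (a), $1/a_w=L+o(1)$ for an integer $3\le L\le4d$. The number $|\cos(\pi d/L)|$ is either zero or at least $\sin(\pi/2L)\ge1/52$. It must be zero, so $2d/L$ is an odd integer and $L=2d$. Also $1/a_u=M_u+o(1)$ by (a). Since $d$ does not divide $M_u$, the node $w$ comes strictly after $u$.

\emph{Two zeros collide.} Fix such a $w$ and a true phase $\theta$. The factor recorded at $u$ has zeros spaced by $M_u+o(1)$. The two possible factors at $w$, taken together, have zeros spaced by $d+o(1)$. Take $d$ consecutive zeros of the first factor next to $\theta$. As $M_u$ and $d$ are coprime, one of them lies within $1/2+o(1)$ of a zero of one of the two factors at $w$.

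Say that a result at $w$ \emph{collides} if its factor has a zero within $14/\eta$ of $\theta$ that is less than $3/4$ from a zero of the factor recorded at $u$. We have shown that, for each $\theta$, at least one result collides. Either result has conditional probability at least $\frac14\sin^2(N_w\theta-\phi_w)$. The probability of reaching $w$ and colliding is therefore at least
\[
\frac1{16}\int_{-\pi}^{\pi}\frac{\ud\theta}{2\pi}\,\big|1-e^{2i(N_w\theta-\phi_w)}\big|^2|g_w(\theta)|^2 .
\]
Group the coefficients of $g_w$ by the residue of $k$ modulo $2N_w$. Each group has at most $d+1\le14$ entries. After a change of phases, the integral is the sum of the forms $\En$ of the groups. By Eq.(\ref{eig}), the displayed expression is at least $\frac14P(w)\sin^2(\pi/30)$. A collision thus occurs with probability at least $\frac18c_0\sin^2(\pi/30)$.

On the other hand, fix $R$. By (b), for large $N_T$ no collision occurs in a run that ends at a good leaf with an error of at most $R$ units. By Eq.(\ref{chord}) and Chebyshev's inequality, the other runs have probability $o(1)+O(R^{-2})$. For large $R$ this is a contradiction, and Eq.(\ref{gap}) follows.

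\textbf{Conclusions.}
Three ladders of cats with lengths in the ratio $1:2:3$ estimate an arbitrary phase with asymptotic rms error $3\sqrt{\ln3}/N_T$. No other probe or strategy can lower this error by as much as $0.1\%$. The remaining gap cannot be closed by any fixed set of cats, nor by adaptive parity measurements.

The value $3\sqrt{\ln3}$ assumes no noise and uses a joint readout of some cats. We have not shown that it is the exact optimum for fixed cats, and our impossibility proofs give no useful numerical size for the gaps. It remains open whether adaptive sizes combined with joint measurements can reach $\pi/N_T$.

\end{document}
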